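# A short construction of the Guccione–Guccione resolution of a Hopf crossed product

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. A. Guccione and J. J. Guccione constructed a small bimodule resolution of an arbitrary Hopf crossed product $A\#_fH$. They computed its differential and showed that it is a filtered deformation retract of the bar resolution. We give a short proof of these results over any commutative ring. The differential is defined together with a retraction onto a bar resolution over $A$, by one induction on the degree. Exactness then takes one line, and the formula for the differential is read off from the definition.

## 1. The theorem

### Notation

Let $k$ be a commutative ring, $\otimes=\otimes_k$, $A$ a $k$-algebra and $H$ a Hopf algebra. Let $E=A\#_fH$ be a crossed product with weak action $a\mapsto a^h$ and normal cocycle $f$. Thus $E=A\otimes H$ is an associative algebra containing $A$. With $\gamma(h)=1\otimes h$ we have $\gamma(1)=1$, $a\otimes h=a\gamma(h)$ and

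$$
\gamma(h)a=a^{h^{(1)}}\gamma(h^{(2)}),\qquad
\gamma(h)\gamma(g)=f(h^{(1)},g^{(1)})\,\gamma(h^{(2)}g^{(2)}).\tag{1}
$$

We assume neither flatness over $k$ nor invertibility of $f$. For an algebra $R$, put $\bar R=R/k1$.

For a tensor $\mathbf x=x_1\otimes\dots\otimes x_n$, put $\mathbf x_{ij}=x_i\otimes\dots\otimes x_j$, and let $\mu_j\mathbf x$ be the result of multiplying $x_j$ and $x_{j+1}$. The empty tensor is written $\varnothing$. For $\mathbf h\in H^{\otimes l}$, write $\mathbf h^{(1)}\otimes\mathbf h^{(2)}$ for its coproduct, and put

$$
\pi\mathbf h=h_1\cdots h_l,\qquad
a^{\mathbf h}=(\cdots(a^{h_l})\cdots)^{h_1},\qquad
f_j(\mathbf h)=f(h_j,h_{j+1})^{\mathbf h_{1,j-1}}\,\epsilon(h_{j+2}\cdots h_l).
$$

For $l\ge1$ and $\mathbf a\in A^{\otimes r}$, define $F(\mathbf h;\mathbf a)\in A^{\otimes(r+l-1)}$ by $F(h;\varnothing)=\epsilon(h)$ and, for $r+l>1$,

$$
F(\mathbf h;\mathbf a)=\sum_{j=1}^{l-1}(-1)^jf_j(\mathbf h^{(1)})\otimes F(\mu_j\mathbf h^{(2)};\mathbf a)
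+(-1)^{l-1}a_1^{\mathbf h^{(1)}}\otimes F(\mathbf h^{(2)};\mathbf a_{2r}).\tag{2}
$$

The last term is omitted if $r=0$. For example, $F(h;\mathbf a)=a_1^{h^{(1)}}\otimes\dots\otimes a_r^{h^{(r)}}$ and $F(h\otimes g;\varnothing)=-f(h,g)$.

Put

$$
X_{rs}=E\otimes\bar H^{\otimes s}\otimes\bar A^{\otimes r}\otimes E,\qquad
X_n=\bigoplus_{r+s=n}X_{rs},\qquad X_{-1}=E.
$$

Write $[\mathbf h;\mathbf a]=1\otimes\mathbf h\otimes\mathbf a\otimes1$ and $[\mathbf a]=[\varnothing;\mathbf a]$. Let $(B,b)$ be the normalized bar resolution, with $B_n=E\otimes\bar E^{\otimes n}\otimes E$ and $B_{-1}=E$. We call the elements $[\mathbf h;\mathbf a]$ and $1\otimes e_1\otimes\dots\otimes e_n\otimes1$ the *generators* of $X$ and $B$.

In degrees $\ge0$, let $\mathcal F^iX=\bigoplus_{s\le i}X_{*s}$. Let $\mathcal F^iB$ be the subbimodule generated by the generators with at most $i$ entries $e_j$ outside $A$.

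### Statement

**Theorem** (Guccione–Guccione [GG]).

**(a)** *There are $E$-bimodule maps $d^l\colon X_{rs}\to X_{r+l-1,s-l}$, for $0\le l\le s$ and $r+l>0$, given by*

$$
\begin{aligned}
d^0[\mathbf h;\mathbf a]&=(-1)^s\Big(a_1^{\mathbf h^{(1)}}[\mathbf h^{(2)};\mathbf a_{2r}]
+\sum_{i=1}^{r-1}(-1)^i[\mathbf h;\mu_i\mathbf a]+(-1)^r[\mathbf h;\mathbf a_{1,r-1}]a_r\Big),\\
d^1[\mathbf h;\mathbf a]&=\gamma(h_1)[\mathbf h_{2s};\mathbf a]
+\sum_{j=1}^{s-1}(-1)^jf_j(\mathbf h^{(1)})[\mu_j\mathbf h^{(2)};\mathbf a]
+(-1)^s[\mathbf h_{1,s-1};F(h_s^{(1)};\mathbf a)]\gamma(h_s^{(2)}),\\
d^l[\mathbf h;\mathbf a]&=(-1)^s\big[\mathbf h_{1,s-l};F(\mathbf h^{(1)}_{s-l+1,s};\mathbf a)\big]\,
\gamma(\pi\mathbf h^{(2)}_{s-l+1,s})\qquad(l\ge2).
\end{aligned}
$$

*The map $d=\sum_l d^l$, together with the multiplication $X_0\to E$, makes $X$ a complex. It is contractible as a complex of right $E$-modules and as a complex of left $E$-modules. Thus $X_{\ge0}$ is a relative projective resolution of the bimodule $E$.*

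**(b)** *There are bimodule chain maps $\phi\colon X\to B$ and $\psi\colon B\to X$ over the identity of $E$, and a bimodule homotopy $\omega$, such that*

$$\psi\phi=1,\qquad \phi\psi-1=b\omega+\omega b.$$

*All three maps preserve the filtrations.*

**(c)** *For every $E$-bimodule $M$, the Hochschild homology and cohomology of $E$ with coefficients in $M$ are computed by*

$$
\bigoplus_{r+s=*}M\otimes\bar H^{\otimes s}\otimes\bar A^{\otimes r}
\qquad\text{and}\qquad
\bigoplus_{r+s=*}\operatorname{Hom}_k(\bar H^{\otimes s}\otimes\bar A^{\otimes r},M),
$$

*with the differentials induced by $d$. Filtering by $s$ gives convergent spectral sequences*

$$
E^1_{rs}=\mathrm H_r(A,M\otimes\bar H^{\otimes s})\Rightarrow \mathrm H_{r+s}(E,M),\qquad
E_1^{rs}=\mathrm H^r(A,\operatorname{Hom}_k(\bar H^{\otimes s},M))\Rightarrow \mathrm H^{r+s}(E,M).
$$

*From the first page on, these are isomorphic to the Hochschild–Serre spectral sequences, that is, those defined by the filtration of $B$.*

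Part (a) comprises Theorems 1.1.1 and 1.1.3 and Appendix B of [GG]. Part (b) is the comparison theorem of its §1.2. Part (c) comprises its Theorems 2.1.1, 2.2.1, 2.1.2.2 and 2.2.2.2, and generalizes the direct method of [HS]. We use the signs of [CGG]. Section 6 checks that $X$ is exactly the complex of [GG]. The applications to invertible cocycles in [GG, §§3–4] are not treated here.

### Previous proofs

The proof in [GG] is a perturbation argument of the kind introduced by Wall [W]. It has four stages.

1. Each term of the $A$-relative bar resolution of $E$ is resolved. The $d^l$ are defined by a double recursion, and $dd=0$ is proved by a double induction (Proposition A.4).
2. A second recursively defined family of maps contracts a mapping cone. This gives exactness (Theorem A.1 and Corollary A.2).
3. The recursion for $d^l$ is quadratic. Solving it requires a quadratic identity for $F$ (Lemma B.3) and a further double induction.
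4. The filtration statements are proved by a case analysis (Proposition 1.2.2).

The same construction is used in [CGG]. The resolution was extended to more general crossed products in [CGGV] and [GGV]. For twisted tensor products of two subalgebras, where no higher $d^l$ occur, there is a direct treatment by Alexander–Whitney and Eilenberg–Zilber maps; see [SW]. For a general cocycle, the proof in [GG] is the simplest earlier one I know.

### What is new

The new contribution is the proof. The module $X$ contains the bar resolution $P$ of the left $A$-module $E$, with its standard contraction $t$. It also has an evident shift operator $\xi$. We define $d$ and a retraction $m\colon X\to P$ *simultaneously*, by

$$d\xi+\xi d=1-m,\qquad m=tmd\ \text{ on left $A$-module generators}.$$

One short induction replaces stages 1 and 2, and the contraction of $X$ is just $\xi+tm$. The identity $tt=0$ kills the quadratic terms, so the recursion for $m$ is the definition (2) of $F$ and no identity for $F$ is needed. The two-term contraction also reduces stage 4 to four immediate inclusions.

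Defining differentials and comparison maps through a prescribed homotopy is classical [ML, Ch. IX]. One may think of $m$ as an action of $E$ on $P$ up to higher homotopies, as in the $A_\infty$ bar resolutions of [Bu], but we use none of that theory. The proofs of (a) and (b) use only the standard contractions of bar resolutions.

## 2. The resolution

"$(A,E)$-linear" means left $A$-linear and right $E$-linear. In degrees $\ge0$, define three $k$-submodules of $X$, where $a\in A$, $h\in H$ and $e\in E$:

$$
P=\operatorname{span}\{a[\mathbf a]e\},\qquad
W=\operatorname{span}\{a[\mathbf h;\mathbf a]e\},\qquad
Z=\operatorname{span}\{\gamma(h)[\mathbf h;\mathbf a]e\}.
$$

Put $P_{-1}=W_{-1}=E$. For $n\ge0$ we have

$$X_n=E\otimes_AW_n=A\otimes Z_n.$$

So an $E$-bimodule map on $X_n$ is given by an arbitrary $(A,E)$-linear map on $W_n$. Likewise, an $(A,E)$-linear map on $X_n$ is given by an arbitrary right $E$-linear map on $Z_n$.

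The modules $P_r=A\otimes\bar A^{\otimes r}\otimes E$ form the normalized bar resolution of the left $A$-module $E$. Its differential is the $(A,E)$-linear map with $\partial[\varnothing]=1$ and

$$
\partial[\mathbf a]=a_1[\mathbf a_{2r}]+\sum_{i=1}^{r-1}(-1)^i[\mu_i\mathbf a]+(-1)^r[\mathbf a_{1,r-1}]a_r.
$$

Its standard contraction is $t(e)=[\varnothing]e$ and $t(a[\mathbf a]e)=[a\otimes\mathbf a]e$. This map is right $E$-linear, and

$$\partial t+t\partial=1,\qquad tt=0,\qquad tP\subset Z.$$

Define an $(A,E)$-linear map $\xi\colon X\to X$ of degree $1$ by $\xi X_{-1}=0$ and

$$\xi\big(a\gamma(h)[\mathbf h;\mathbf a]e\big)=a[h\otimes\mathbf h;\mathbf a]e.$$

It is induced by the projection $H=k1\oplus\ker\epsilon\to\bar H$. Hence

$$\ker\xi=W=P\oplus\xi X,\qquad \xi Z\subset Z.$$

**Proposition.** *There are an $E$-bimodule map $d\colon X\to X$ of degree $-1$ and an $(A,E)$-linear map $m\colon X\to P$ of degree $0$ such that*

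$$d|_P=\partial,\qquad d\xi=1-m-\xi d,\qquad m|_Z=tmd|_Z,\tag{3}$$

$$dd=0,\qquad \partial m=md,\qquad m|_P=1,\qquad m\xi=0.\tag{4}$$

*Proof.* On $X_{-1}$ put $d=0$ and $m=1$. Let $n\ge0$, and suppose that $d$ and $m$ are defined in degrees $<n$ and satisfy (3) and (4) there.

*Definition of $d$.* Consider $1-m-\xi d$ on $X_{n-1}$. It kills $P_{n-1}$, because $m|_P=1$ and $\xi P=0$. It kills $\xi X_{n-2}$, because $m\xi=0$ and $\xi d\xi=\xi(1-m-\xi d)=\xi$. So it kills $\ker\xi$. The first two equations of (3) therefore define $d$ on $W_n=P_n\oplus\xi X_{n-1}$, and hence on $X_n$.

We have $dd=0$ on $P_n$, and

$$dd\xi=d-\partial m-d\xi d=d-\partial m-(d-md-\xi dd)=0.$$

Thus $dd=0$ on $W_n$, and hence on $X_n$.

*Definition of $m$.* The last equation of (3) defines $m$ on $Z_n$, and hence on $X_n$. For $z\in Z_n$, $p\in tP_{n-1}$ and, if $n\ge1$, $y\in Z_{n-1}$, we get

$$
\begin{aligned}
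\partial mz&=(1-t\partial)mdz=mdz-tmddz=mdz,\\
mp&=tm\partial p=t\partial p=p-\partial tp=p,\\
m\xi y&=tm(y-my-\xi dy)=0.
\end{aligned}
$$

The remaining identities of (4) follow by left $A$-linearity. ∎

**Exactness.** The right $E$-linear map $\sigma=\xi+tm$ is a contraction of $X$:

$$d\sigma+\sigma d=(1-m)+(\partial t+t\partial)m=1.$$

A left $E$-linear contraction $\sigma'$ follows formally. Define it recursively by $\sigma'y=\sigma(y-\sigma'dy)$, for $y=1\in X_{-1}$ and for $y=[\mathbf h;\mathbf a]e$. By induction $y-\sigma'dy$ is a cycle, so $d\sigma'y=y-\sigma'dy$.

## 3. The formula for the differential

Regard elements of $E$ as left multiplication operators on $X$. For $\mathbf h\in H^{\otimes l}$ with $l\ge1$, put

$$\Gamma(\mathbf h)=\gamma(h_1)\,\xi\,\gamma(h_2)\,\xi\cdots\xi\,\gamma(h_l).$$

Then $\Gamma(\mathbf h)[\mathbf a]=\gamma(h_1)[\mathbf h_{2l};\mathbf a]$, so $\Gamma(\mathbf h)tP\subset Z$.

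Since $\xi$ commutes with $A$, the relations (1) give two rules:

- $\Gamma(\mathbf h)a=a^{\mathbf h^{(1)}}\Gamma(\mathbf h^{(2)})$ for $a\in A$.
- Deleting the $j$-th $\xi$ from $\Gamma(\mathbf h)$ yields $f_j(\mathbf h^{(1)})\Gamma(\mu_j\mathbf h^{(2)})$.

Now move $d$ to the right through $\Gamma(\mathbf h)$. It commutes with each $\gamma(h_i)$, and $d\xi=1-m-\xi d$. Therefore

$$
\begin{aligned}
d\,\Gamma(\mathbf h)[\mathbf a]={}&\sum_{j=1}^{l-1}(-1)^{j-1}f_j(\mathbf h^{(1)})\Gamma(\mu_j\mathbf h^{(2)})[\mathbf a]
+(-1)^{l-1}\Gamma(\mathbf h)\partial[\mathbf a]\\
&+\sum_{j=1}^{l-1}(-1)^j\,\Gamma(\mathbf h_{1j})\,m\,\Gamma(\mathbf h_{j+1,l})[\mathbf a].
\end{aligned}\tag{5}
$$

If $r=0$ and $l\ge2$, the middle term is zero because $\xi X_{-1}=0$.

We claim that

$$m\,\Gamma(\mathbf h)[\mathbf a]=(-1)^{l-1}[F(\mathbf h^{(1)};\mathbf a)]\,\gamma(\pi\mathbf h^{(2)}).\tag{6}$$

For $l=1$ and $r=0$, both sides equal $t(\gamma(h_1))=[\varnothing]\gamma(h_1)$.

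For $r+l>1$, apply $tm$ to (5). By (3), the left side becomes $m\Gamma(\mathbf h)[\mathbf a]$. Also by (3),

$$mZ\subset tP,\qquad\text{and hence}\qquad tmZ=0.\tag{7}$$

The last sum in (5) lies in $Z$, by the first part of (7). So does every term of $\Gamma(\mathbf h)\partial[\mathbf a]$ except the first. These are all killed by $tm$, leaving

$$
m\Gamma(\mathbf h)[\mathbf a]=\sum_{j=1}^{l-1}(-1)^{j-1}\,t\Big(f_j(\mathbf h^{(1)})\,m\Gamma(\mu_j\mathbf h^{(2)})[\mathbf a]\Big)
+(-1)^{l-1}\,t\Big(a_1^{\mathbf h^{(1)}}\,m\Gamma(\mathbf h^{(2)})[\mathbf a_{2r}]\Big),
$$

where the last term is omitted if $r=0$. The map $t$ moves a left coefficient into the bracket, $\mu_j$ is a coalgebra map, and $\pi\mu_j=\pi$. So (6) follows from (2) by induction on $r+l$.

Finally, let $\mathbf h\in H^{\otimes s}$. Apply (5) to $[\mathbf h;\mathbf a]=\Gamma(1\otimes\mathbf h)[\mathbf a]$ and substitute (6).

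- The middle term is $d^0$.
- The first sum is $d^1$ without its last term.
- In the last sum, the $j$-th term has sign $(-1)^j(-1)^{s-j}=(-1)^s$. It is the last term of $d^1$ if $j=s$, and it is $d^{s+1-j}$ if $j<s$.

Thus the formulas in (a) give the homogeneous components of $d$. In particular they are well defined on $\bar H$ and $\bar A$. This proves (a). ∎

## 4. Comparison with the bar resolution

Let $\tau(x)=1\otimes x$ be the standard right $E$-linear contraction of $B$. In degree $-1$ put $\phi=\psi=1$ and $\omega=0$. Define bimodule maps recursively, on generators $c$ of $X$ and $u$ of $B$, by the usual formulas

$$
\phi c=\tau\phi dc,\qquad \psi u=\sigma\psi bu,\qquad \omega u=\tau(\phi\psi u-u-\omega bu).\tag{8}
$$

By induction, the contraction in each formula is applied to a cycle. Hence $b\phi=\phi d$, $d\psi=\psi b$ and $b\omega+\omega b=\phi\psi-1$. In degree $0$ we have $\phi=\psi=1$ and $\omega=0$.

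**The identity $\psi\phi=1$.** A generator $c$ lies in $W\cap Z$, so $\sigma c=\xi c+tmc=0$ by (7). By right linearity, $\psi=\sigma\psi b$ holds on all of $\tau B$, which contains $\phi c$. By induction on the degree,

$$\psi\phi c=\sigma\psi b\phi c=\sigma\psi\phi dc=\sigma dc=c-d\sigma c=c.$$

**Filtrations.** For $i\ge0$, let $W^i\subset X$ be the $(A,E)$-subbimodule generated by the $[\mathbf h;\mathbf a]$ with $s\le i$. Let $U^i\subset B$ be the $(A,E)$-subbimodule generated by the generators with at most $i$ entries outside $A$. Put $W^{-1}=U^{-1}=0$. Then $\mathcal F^iX=EW^i$ and $\mathcal F^iB=EU^i$.

With $d$ and $b$ applied in positive degrees, we have

$$
\begin{aligned}
dW^i&\subset W^i+EW^{i-1},&\qquad \sigma(W^i+EW^{i-1})&\subset W^i,\\
bU^i&\subset U^i+EU^{i-1},&\qquad \tau(U^i+EU^{i-1})&\subset U^i.
\end{aligned}\tag{9}
$$

The first inclusion holds because $d^0$ has left coefficients in $A$ and the other $d^l$ lower $s$. The second holds because $\xi W=0$, $\xi(EW^{i-1})\subset W^i$, and $tm$ takes values in $P\subset W^0$. The last two follow by counting entries outside $A$.

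Suppose that in degree $n-1\ge0$ we have $\phi W^i\subset U^i$, $\psi U^i\subset W^i$ and $\omega U^i\subset U^i$ for all $i$. This holds in degree $0$. For generators $c\in W^i$ and $u\in U^i$ of degree $n$, formulas (8) and (9) give, in turn,

$$
\phi c\in\tau(U^i+EU^{i-1})\subset U^i,\qquad
\psi u\in\sigma(W^i+EW^{i-1})\subset W^i,\qquad
\omega u\in\tau(U^i+EU^{i-1})\subset U^i.
$$

So the three inclusions hold in every degree. Multiplying on the left by $E$ proves (b). ∎

## 5. Hochschild homology and cohomology

Apply $M\otimes_{E^e}-$ and $\operatorname{Hom}_{E^e}(-,M)$ to $X_{\ge0}$. This gives the two complexes in (c). A term $e[\mathbf h';\mathbf a']e'$ of $d[\mathbf h;\mathbf a]$ contributes $e'ye\otimes\mathbf h'\otimes\mathbf a'$ to the boundary of $y\otimes\mathbf h\otimes\mathbf a$. It contributes $e\,\varphi(\mathbf h'\otimes\mathbf a')\,e'$ to the value at $\mathbf h\otimes\mathbf a$ of the coboundary of $\varphi$.

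Filter chains by the images of $M\otimes_{E^e}\mathcal F^i$, and filter cochains by vanishing on $\mathcal F^{i-1}$. By (b), the two complexes are filtered homotopy equivalent to the normalized Hochschild complexes. They therefore have the same (co)homology, and the same spectral sequences from the first page on. These converge because the filtrations are finite in each degree.

The differential on the associated graded is induced by $d^0$. Up to the sign $(-1)^s$, it is the Hochschild differential of $A$ with coefficients in $M\otimes\bar H^{\otimes s}$ or $\operatorname{Hom}_k(\bar H^{\otimes s},M)$. The bimodule structures are

$$
a(y\otimes\mathbf h)a'=a\,y\,a'^{\,\mathbf h^{(1)}}\otimes\mathbf h^{(2)},\qquad
(a\varphi a')(\mathbf h)=a^{\mathbf h^{(1)}}\varphi(\mathbf h^{(2)})\,a'.
$$

This proves (c) and completes the proof of the Theorem. ∎

## 6. Agreement with the original formulation

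This section is not needed for the proof. It checks, using only the definitions in [GG], that we have obtained the same complex.

**The maps $F$.** For $l\ge2$, expanding the last term of (2) repeatedly gives

$$
F(\mathbf h;\mathbf a)=\sum_{j=1}^{l-1}\sum_{i=0}^r(-1)^{i(l-1)+j}\,
\mathbf a_{1i}^{\mathbf h^{(1)}}\otimes f_j(\mathbf h^{(2)})\otimes F(\mu_j\mathbf h^{(3)};\mathbf a_{i+1,r}),
$$

where $\mathbf h^{(1)}$ acts diagonally. This is the definition of $F_r^{(l)}$ in [GG, B.1 and B.2].

Each term has $l-1$ entries that are values of $f$, possibly acted on by elements of $H$. The phrase "in the image of $f$" in [GG, Theorem 1.1.3] is to be read in this sense. See the formula for $F_0^{(3)}$ in [GG, B.1] and the restatement in [CGG, §1.1].

**Signs.** Rescale $X_{rs}$ by $(-1)^{rs}$. This multiplies $d^l$ by $(-1)^{rl+(l-1)s}$ and turns the formulas of (a) into those of [GG]. In particular, the sign of $d^l$ for $l\ge2$ becomes $(-1)^{l(r+s)}$. We use these signs from now on.

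**The recursive definition.** Let $Y_s=E\otimes_A(E/A)^{\otimes_As}\otimes_AE$, and let $\partial^Y$ be minus the bar differential. Let $q\colon X_{0s}\to Y_s$ be the bimodule map with $q[\mathbf h;\varnothing]=1\otimes\gamma(h_1)\otimes\dots\otimes\gamma(h_s)\otimes1$.

The row $Y_s\leftarrow X_{0s}\leftarrow X_{1s}\leftarrow\cdots$, with maps $q$ and $d^0$, is a bar complex over $A$. It has the standard left $E$-linear contraction

$$
\sigma^0q\big([\mathbf h;\varnothing]\gamma(h)\big)=[\mathbf h;\varnothing]\gamma(h),\qquad
\sigma^0\big([\mathbf h;\mathbf a]a\gamma(h)\big)=(-1)^{r+1}[\mathbf h;\mathbf a\otimes a]\gamma(h).
$$

Put $d^0=0$ on $X_{0s}$. In [GG] the maps $d^l$ with $l\ge1$ are defined on generators $c\in X_{rs}$ by

$$
d^1c=-\sigma^0\partial^Yqc\quad(r=0),\qquad
d^lc=-\sum_{j=0}^{l-1}\sigma^0d^{l-j}d^jc\quad(r+l>1).
$$

Our maps satisfy these equations. For $l\ge1$, the right coefficients of our $d^lc$ lie in $\gamma(H)$, so $\sigma^0d^lc=0$.

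- If $r=0$ and $l=1$, it follows that $d^1c=\sigma^0qd^1c$. The formula for $d^1$ shows that $qd^1=-\partial^Yq$, which gives the first equation.
- If $r+l>1$, it follows that $d^lc=\sigma^0d^0d^lc$. The identity $dd=0$ then gives the second equation.

Hence $X$ is the resolution of [GG, Theorem 1.1.1], up to the immaterial sign of the augmentation.
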